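\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cstar}{\mathbb{C}^{\ast}}
\newcommand{\bigO}{\mathcal O}

\title{Bimodal Solutions and Complete Pole Arrays for $q$-Painlev\'e II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two-parameter transseries attached to the vanishing behaviour of the $q$-difference second Painlev\'e equation exists at every algebraic grade and is realised by true solutions, for all values of its amplitudes. Its coefficients have the polynomial-geometric form conjectured by Holroyd. We then determine every zero and pole of these solutions near a $q$-spiral on which the recessive exponential is singular. They are simple and, apart from explicit resonances, form infinitely many arrays. A single power series gives their positions to all orders, uniformly across the arrays. We also prove that the one-parameter subfamily contains every solution that tends to zero along a $q$-orbit.
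\end{abstract}

\maketitle

\section{Introduction}

The tronqu\'ee solutions of the Painlev\'e equations \cite{Boutroux} carry a parameter that their power series at infinity cannot detect. It becomes visible at the edge of the pole-free sector, where it fixes the position of the first array of poles \cite{CostinCostin}. Joshi \cite{Joshi} found the corresponding \emph{quicksilver} solutions of $q$-Painlev\'e I, and Joshi and Olde Daalhuis \cite{JOD} predicted poles of these solutions by resumming a one-parameter transseries.

This paper concerns the $q$-difference second Painlev\'e equation
\begin{equation}\label{eq:qPII}
 f(qt)f(t/q)=\frac{a(1+tf(t))}{f(t)(f(t)+t)},\qquad a\in\Cstar,\quad |q|>1,
\end{equation}
as $t\to\infty$. Put $p=q^2$, $z=1/t^2$ and $u=-tf$. A subscript $n$ denotes evaluation at $t_n=q^ns$. The equation becomes
\begin{equation}\label{eq:u}
 z_nu_{n+1}u_nu_{n-1}(1-z_nu_n)=a(u_n-1).
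\end{equation}

The closest earlier work is that of Holroyd \cite{Holroyd}, who constructed local quicksilver solutions with $u\to1$ and proposed the \emph{bimodal} expansion
\begin{equation}\label{eq:bimodal}
 u=-\sum_{m\in\mathbb Z}\sum_{j\ge0}c_{m,j}\,t^{2-3|m|-2j}Z^m,\qquad Z(qt)=\frac{qat^2}{w^2}Z(t).
\end{equation}
Here $c_{0,0}=0$, and the amplitudes $k_1=c_{1,0}$ and $k_2=c_{-1,0}$ are tied to $w\in\Cstar$ by
\begin{equation}\label{eq:phase}
 \kappa:=ak_1k_2=w^3(w-1).
\end{equation}
This is the phase relation of \cite{Holroyd}, in whose notation $d_1=-w$ and $\sigma=w^{-2}$. Conjecture 3.3 of that paper states that, for $m\ge j+1$, the coefficient $c_{m,j}$ is $(pk_1w/a)^m$ times a polynomial in $m$ of degree at most $j$. It was proved there for $j=0$. Assuming it, Holroyd predicted two arrays of poles. For $k_1=0$ one array was established, together with its first correction \cite[Proposition 4.2]{Holroyd}. For $k_1k_2\ne0$ the analysis remained formal.

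Two-parameter families of true solutions are known in other settings: for differential Painlev\'e equations at infinity (see, for example, \cite{Bittmann}), and for power-like behaviours of $q$-Painlev\'e equations \cite{Mano,JR}. Our construction borrows the idea of Moser's normal form at a saddle \cite{Moser}, in which the product of the two modes is conserved and determines their multiplier. To reach the remaining poles we follow orbits near the boundary of the initial-value space, a region studied for $q$-Painlev\'e I in \cite{JL}. The shifted parameters that appear were suggested by the Fourier expansions of $q$-Painlev\'e tau functions \cite{JNS}, which we do not otherwise use. Finding a pole by applying Rouch\'e's theorem to a neighbouring zero is taken from \cite{Holroyd}.

\subsection{Main results}

Theorem~\ref{thm:existence} realises \eqref{eq:bimodal} by true solutions. No smallness is required of the amplitudes, and every branch of \eqref{eq:phase} is allowed. Theorem~\ref{thm:quicksilver} shows that the solutions with $k_1=0$ are exactly those with $f_n\to0$, and Corollary~\ref{cor:global} defines such solutions on a full neighbourhood of infinity with two spirals removed.

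Theorem~\ref{thm:conjecture} proves Holroyd's conjecture at every grade, and shows that its threshold $m\ge j+1$ is sharp.

Our principal result is Theorem~\ref{thm:poles}. For all $a$, $w$ and $k_2\ne0$, it lists \emph{all} zeros and poles of a true solution near a spiral of simple zeros of $Z$, and locates each to all orders. The array proved in \cite{Holroyd} is the first of infinitely many, unless $a=p^{-2j-1}$ for an integer $j\ge0$, when there are exactly $2j+1$.

\subsection{Outline of the paper}

Section~\ref{sec:existence} constructs the formal and the true solutions by the same iteration. Section~\ref{sec:formal} treats the coefficients and Section~\ref{sec:poles} the poles. Two lemmas used there are proved in the appendices.

\section{Existence of bimodal solutions}\label{sec:existence}

We build solutions on a chain of overlapping regions in the space of exponential modes. The estimates are kept uniform in $w$, because Section~\ref{sec:poles} applies them to infinitely many values of $w$ at once.

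\subsection{Modes and local domains}

Set
\[
 \mu=\frac{w^2z}{a},\quad \nu=wz,\quad b=1-\frac1w,\quad x=\frac{k_1Z}{wt},\quad y=\frac{k_2}{wtZ}.
\]
Then
\begin{equation}\label{eq:modes}
 x_{n+1}=x_n/\mu_n,\qquad y_{n+1}=\mu_{n+1}y_n,\qquad x_ny_n=b\mu_n=\mu_n-\nu_n/a.
\end{equation}
For fixed $(s,w)$ the solutions of \eqref{eq:modes} form a conic, which is a pair of lines when $w=1$. We regard $x_n,y_n$ as functions on this conic. Choose radii $r_n=\rho|q|^{-n}$ and a starting index $N$ such that
\begin{equation}\label{eq:radii}
 |\mu_n|,\ |\nu_n|,\ |b\mu_n|<r_n^2,\qquad r_N\le1.
\end{equation}
For $n\ge N$ define
\[
 \mathcal S_n=\{|x_n|\le r_n,\ |y_n|\le r_n\},\qquad \mathcal C_n=\{|x_n|\le r_n,\ |y_{n+1}|\le r_{n+1}\}.
\]
Then $\mathcal C_n\supset\mathcal S_n\cup\mathcal S_{n+1}$. Every point has $|x_n|<r_n$ or $|y_n|<r_n$, and $y_n/r_n\to0$. Hence
\begin{equation}\label{eq:union}
 \bigcup_{n=i}^{j}\mathcal C_n=\{|x_i|\le r_i,\ |y_{j+1}|\le r_{j+1}\},\qquad \bigcup_{n\ge N}\mathcal C_n=\{|x_N|\le r_N\}.
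\end{equation}

For $h=h_0+\sum_{m\ge1}(h_mx_n^m+h_{-m}y_n^m)$, put $\|h\|_n=\sum_m|h_m|r_n^{|m|}$. By \eqref{eq:radii} this is a Banach algebra norm. We call the term with coefficient $h_m$ the \emph{harmonic $m$} of $h$. The splitting into harmonics does not depend on $n$, and harmonic numbers add under multiplication. If $\|h\|_n$ and $\|h\|_{n+1}$ are finite, the series converges on $\mathcal C_n$.

\subsection{The perturbation system}

Given a solution of \eqref{eq:u}, introduce
\[
 \xi_n=\frac{1-u_n}{u_{n-1}},\qquad \eta_n=\frac{1-u_n}{u_{n+1}},\qquad W_n=\frac1{1-\xi_{n+1}\eta_n}.
\]
These definitions and \eqref{eq:u} give
\begin{gather}
 u_n=W_{n-1}(1-\xi_n)=W_n(1-\eta_n),\label{eq:factor}\\
 u_{n+1}=\frac{-a\xi_n}{z_nu_n(1-z_nu_n)},\qquad u_{n-1}=\frac{-a\eta_n}{z_nu_n(1-z_nu_n)}.\label{eq:neighbours}
\end{gather}
Write $W_n=we^{\omega_n}$, $v_n=e^{\omega_{n-1}}(1-\xi_n)$ and $E_n=v_n(1-\nu_nv_n)$. The last two displays become
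\begin{equation}\label{eq:system}
\begin{aligned}
 \omega_n-\omega_{n-1}&=\log(1-\xi_n)-\log(1-\eta_n),\\
 \mu_n\xi_{n+1}-\xi_n&=\mu_n\xi_{n+1}(1-e^{\omega_n}E_n)+\mu_ne^{\omega_n}E_n,\\
 \eta_n-\mu_n\eta_{n-1}&=\mu_n\eta_{n-1}(e^{\omega_{n-1}}E_n-1)-\mu_ne^{\omega_{n-1}}E_n.
\end{aligned}
\end{equation}
We impose this system on $\mathcal S_n$, treating $\omega_n,\xi_{n+1},\eta_n$ as independent unknown functions on $\mathcal C_n$ (on $\mathcal S_N$ when $n=N-1$). In the norm $\|\cdot\|_n$ it has the following evident property.
\begin{itemize}
\item[(P)] If $\omega_{n-1},\omega_n,\xi_n,\mu_n\xi_{n+1},\eta_n,\mu_n\eta_{n-1}$ are $\bigO(r_n)$, the last two right-hand sides are $\bigO(r_n^2)$. A change of size $\delta$ in these six quantities changes those right-hand sides by $\bigO(\delta r_n)$.
\end{itemize}

A \emph{pair of type} $d=0,1,-1$ is a sequence $(h_n^-,h_n^+)_{n\ge N}$ with finite norms $\|h_n^\pm\|_n$ and with $h_{n+1}^-=\lambda_nh_n^+$, where $\lambda_n=1,\ 1/\mu_n,\ \mu_{n+1}$ respectively. Its \emph{jump} is $h_n^+-h_n^-$. It is \emph{normalised} if $h_N^-$ has no harmonic above $d$. The left-hand sides of \eqref{eq:system} are the jumps of the pairs
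\begin{equation}\label{eq:pairs}
 (\omega_{n-1},\omega_n),\qquad(\xi_n-x_n,\ \mu_n\xi_{n+1}-x_n),\qquad(\mu_n\eta_{n-1}-y_n,\ \eta_n-y_n),
\end{equation}
of types $0,1,-1$. We look for solutions in which these pairs satisfy
\begin{equation}\label{eq:apriori}
 \|h_n^\pm\|_n\le Hr_n^{|d|+1},\qquad n\ge N.
\end{equation}

Norm bounds give pointwise bounds on $\mathcal C_n$: estimate the positive harmonics with $\|\cdot\|_n$ and the negative ones with $\|\cdot\|_{n+1}$. If $\|h_n^\pm\|_n=\bigO(r_n^k)$, then on $\mathcal C_n$
\begin{equation}\label{eq:pointwise}
\begin{aligned}
 h_n^+&=\bigO(r_n^k)&&(d=0),\\
 h_{n+1}^-&=\bigO\bigl(r_n^{k-1}(r_n+|x_{n+1}|)\bigr)&&(d=1),\\
 h_n^+&=\bigO\bigl(r_n^{k-1}(r_n+|y_n|)\bigr)&&(d=-1).
\end{aligned}
\end{equation}

\subsection{Summation and the formal solution}

\begin{lemma}[Summation]\label{lem:sum}
Let $k>|d|$ be an integer and $\|g_n\|_n\le Gr_n^k$ for $n\ge N$. The following hold with $C_k$ depending only on $k$ and $q$.
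\begin{enumerate}
\item[(i)] Exactly one normalised pair of type $d$ has jump $g$ and norms $\bigO(r_n^{|d|+1})$. It satisfies $\|h_n^\pm\|_n\le C_kGr_n^k$.
\item[(ii)] Any pair with jump $g$ that obeys \eqref{eq:apriori} satisfies $\|h_n^\pm\|_n\le C_k(G+H)r_n^k$ for $n\ge N+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ consists of the single harmonic $m$, then \eqref{eq:modes} gives
\[
 \|\lambda_nh\|_{n+1}=|q|^{-|d|}\,|\mu_n/q|^{m-d}\,\|h\|_n.
\]
On harmonics $m\le d$, a backward step therefore increases norms by a factor at most $|q|^{|d|}$. The assumed decay forces this part of $h_n^+$ to be the corresponding part of $-\sum_{l>n}g_l/(\lambda_n\cdots\lambda_{l-1})$. Its norm is at most $Gr_n^k\sum_{i\ge1}|q|^{(|d|-k)i}$.

On harmonics $m>d$, a forward step multiplies norms by at most $r_n^2$, and
\[
 h_n^+=\lambda_{n-1}\cdots\lambda_Nh_N^-+\sum_{l=N}^n\lambda_{n-1}\cdots\lambda_l\,g_l.
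\]
The summand with $l=n-i$ has norm at most $G|q|^{ik-i(i-1)}r_n^k$, which is summable over $i$. The first term vanishes for a normalised pair. In case (ii) its norm is at most $Hr_{n-k}^{2k}$ once $n\ge N+k$.
\end{proof}

Formal series are taken in $\mathbb C[[x,y,\mu,\nu]]/(xy-\mu+\nu/a)$, where $x,y$ have degree one and $\mu,\nu$ degree two. We use the basis of monomials $\mu^i\nu^jx^m$ and $\mu^i\nu^jy^m$. A formal pair consists of two such series related by the termwise shift.

\begin{lemma}[Formal solution]\label{lem:formal}
System \eqref{eq:system} has exactly one formal solution $(\hat\omega^\pm,\hat\xi,\hat\eta)$ whose pair of type $d$ contains only degrees above $|d|$. The reflection $x\leftrightarrow y$, $p\mapsto1/p$ exchanges $\hat\xi$ with $\hat\eta$ and $\hat\omega^-$ with $\hat\omega^+$. Moreover
\begin{equation}\label{eq:uhat}
 \hat u:=we^{\hat\omega^-}(1-\hat\xi)=w\sum_{j\ge0}P_j(x,y),\qquad P_0=1-x-y,
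\end{equation}
where $P_j$ has only harmonics $|m|\le j+1$. After the substitution $y=(\mu-\nu/a)/x$,
\begin{equation}\label{eq:Xi}
 \hat\xi=\sum_{j\ge0}\Xi_j(x),\qquad\Xi_0=x,\qquad \hat\omega^-=\sum_{j\ge1}\Omega_j(x),
\end{equation}
with Laurent polynomials $\Xi_j,\Omega_j$ whose highest powers are at most $j+1$ and $j$. Each of $P_j,\Xi_j,\Omega_j$ is homogeneous of degree $j$ as a polynomial in $(\mu,\nu)$.
\end{lemma}

\begin{proof}
The map $T$ taking $h^+$ to $h^-$ multiplies a basis monomial of harmonic $m$ by $\mu^{m-d}$ and a nonzero constant. For $m=d$ this constant is $p^{i+j}$. A monomial jump $g$ of degree above $|d|$ therefore comes from exactly one pair with degrees above $|d|$, namely
\[
 h^+=\sum_{l\ge0}T^lg\ \ (m>d),\quad h^-=-\sum_{l\ge0}T^{-l}g\ \ (m<d),\quad h^+=\frac{g}{1-p^{i+j}}\ \ (m=d).
\]
This operation does not lower degrees.

Given two jumps $g$ of types $\pm1$, form their pairs, solve the first equation of \eqref{eq:system} for $\omega$, and let $\mathcal Tg$ consist of the last two right-hand sides. By the formal version of (P), $\mathcal T$ raises the lowest degree of a difference by at least one. It thus has a unique fixed point. The reflection reverses the shift and preserves the system, so uniqueness gives the symmetry.

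Neither member of a pair contains negative powers of $\mu$. Hence, for $m\ge1$, harmonic $m$ of $\hat\xi$ is divisible by $\mu^{m-1}$, and that of $\hat\omega^-$ by $\mu^m$. This proves \eqref{eq:Xi}, and shows that harmonic $m$ of $\hat u/w$ is divisible by $\mu^{m-1}$. The formula $\hat u=we^{\hat\omega^+}(1-\hat\eta)$ does the same for harmonic $-m$. Finally, $\hat\omega^-=-y$ in degree one, which gives $P_0$.
\end{proof}

By \eqref{eq:Xi}, the equation $\hat\xi=1$ has a unique formal root near $x=1$,
\begin{equation}\label{eq:chi}
 x=\chi(z;w,a)=\sum_{j\ge0}\chi_j(w,a)z^j,\qquad\chi_0=1,
\end{equation}
and each $\chi_j$ is a polynomial in $w$. This series will locate every pole. Carrying the iteration through degree three gives
\begin{gather}
 \Xi_1=2p\mu x^2+\frac{p}{p-1}\Bigl(4\mu-\nu-\frac\nu a\Bigr)x-2\mu+\frac\nu a,\notag\\
 \chi_1(w,a)=\frac{w\{ap+1-2w(p^2+1)\}}{a(p-1)}.\label{eq:chi1}
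\end{gather}

The next lemma says that the leading estimate \eqref{eq:apriori} forces the whole expansion.

\begin{lemma}[Uniform expansion]\label{lem:rigid}
Let a solution of \eqref{eq:system} satisfy \eqref{eq:apriori}. Then its pairs are asymptotic, in the norms $\|\cdot\|_n$, to the formal pairs. For each $J\ge1$ there is $l_J$ such that, for $n\ge N+l_J$,
\begin{align}
 u_n/w&=\sum_{j<J}P_j(x_n,y_n)+\bigO(r_n^{2J}),&&|x_n|,|y_n|\le2,\label{eq:expansion}\\
 \xi_n&=\sum_{j<J}\Xi_j(x_n)+\bigO(r_n^{2J}),&&\tfrac12\le|x_n|\le2,\label{eq:xiexpansion}
\end{align}
where $u_n$ is given by \eqref{eq:factor}. The reflected formula holds for $\eta_n$. The implied constants and $l_J$ depend only on $J,a,q,H$.
\end{lemma}

\begin{proof}
Let $k=2J+1$. In each formal pair, keep a monomial of $h^+$ together with its image under $T$ whenever either has degree below $k$. This produces pairs of polynomials satisfying \eqref{eq:system} up to $\bigO(r_n^k)$. Subtract them from the true pairs.

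Suppose that the differences of types $\pm1$ are $\bigO(r_n^l)$ with $2\le l\le k$. This holds for $l=2$. The first equation and Lemma~\ref{lem:sum}(ii) make the difference of type $0$ also $\bigO(r_n^l)$. If $l<k$, then (P) and the same lemma improve the differences of types $\pm1$ to $\bigO(r_n^{l+1})$. Each step discards a bounded number of initial indices. So all differences are $\bigO(r_n^k)$.

The set $|x_n|\le2$, $|y_n|\le r_n$ lies in $\mathcal C_{n-1}$. There \eqref{eq:pointwise} bounds the differences in $\xi_n$ and $\omega_{n-1}$ by $\bigO(r_n^{2J})$. Give $x,y,\mu,\nu$ the weights $0,1,2,2$. Every monomial that we dropped from $\hat\xi$ or $\hat\omega^-$ has weight at least $2J$, and $\hat\omega^-$ has positive weight. This proves \eqref{eq:xiexpansion}, and \eqref{eq:expansion} where $|y_n|\le r_n$. The case $|x_n|\le r_n$ is symmetric.
\end{proof}

\subsection{Construction of the two-parameter family}

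\begin{theorem}[Bimodal family]\label{thm:existence}
Let $U,V\Subset\Cstar$ be domains, and let $\rho$ be so large that the first condition in \eqref{eq:radii} holds for $(s,w)\in U\times V$. For large $N$ there are meromorphic functions $u_n$, $n\ge N$, on the manifold
\[
 \mathcal M=\{(s,w,x_N,y_N):\ s\in U,\ w\in V,\ x_Ny_N=b\mu_N,\ |x_N|<r_N\}
\]
which satisfy \eqref{eq:u} for $n>N$ and obey \eqref{eq:apriori}. In particular they have the expansion \eqref{eq:expansion}, uniformly in $s$ and $w$.
\end{theorem}

\begin{proof}
Define $\mathcal T$ as in Lemma~\ref{lem:formal}, now using the normalised pairs of Lemma~\ref{lem:sum}(i). Work in the ball $\sup_nr_n^{-2}\|g_n\|_n\le K$. If $Kr_N$ is small, then $\xi_n,\mu_n\xi_{n+1},\eta_n,\mu_n\eta_{n-1}$ have norms at most $2r_n$. Hence $\omega_{n-1},\omega_n=\bigO(r_n)$ independently of $K$. By (P), $\mathcal T$ preserves the ball for a suitable $K$ and has Lipschitz constant $\bigO(r_N)$. For large $N$ its fixed point solves \eqref{eq:system} and obeys \eqref{eq:apriori}. It is holomorphic in $(s,w)$, being a uniform limit of holomorphic iterates.

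Define $u_n$ on $\mathcal C_{n-1}\cup\mathcal C_n$ by \eqref{eq:factor}, with $W_n=we^{\omega_n}$. The two formulas agree on $\mathcal S_n$ by the first equation of \eqref{eq:system}. The other two equations give
\begin{equation}\label{eq:common}
 \eta_nu_{n+1}=\xi_nu_{n-1}=-z_nu_{n+1}u_nu_{n-1}(1-z_nu_n)/a\quad\text{on }\mathcal S_n.
\end{equation}
Put $I_n=W_n(1-\xi_{n+1}\eta_n)$. Then $I_n=u_n+\eta_nu_{n+1}$ and $I_{n-1}=u_n+\xi_nu_{n-1}$, so the pair $(I_{n-1}-1,I_n-1)$ has zero jump. It is $\bigO(r_n)$ for each $(s,w)$, since $\mu_n\xi_{n+1}\eta_n=b\mu_n+\bigO(r_n^3)$ and $w(1-b)=1$. It is normalised, since $\omega_{N-1},\xi_N,\eta_{N-1}$ have no harmonics above $0,1,-1$ respectively. Lemma~\ref{lem:sum}(i) gives $I_n=1$, and \eqref{eq:common} becomes \eqref{eq:u}.

The sets \eqref{eq:union} have connected interiors, and no $u_n$ is identically $0$ or $1/z_n$. Solving \eqref{eq:u} for $u_{n\pm1}$ therefore continues each $u_n$ meromorphically to $\mathcal M$, one region at a time.
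\end{proof}

To obtain a function of $t$, take $U$ with disjoint dilates $q^nU$, fix $w$, and substitute modes $x(t),y(t)$ with $|x_N|<r_N$. This inequality holds near any zero of $Z$, whatever the amplitudes. The restriction of $u_n$ to the resulting curve in $\mathcal M$ is meromorphic as soon as the curve meets the interior of $\mathcal C_n$. The same applies to the restriction to a fixed conic, or to one of its lines.

When $w=1$ and $x=0$, the mode $y$ is unrestricted. We write $u_n(y)$ for this solution and call $y$ its \emph{amplitude}. Since $y_n$ decays faster than every power of $z_n$, all these solutions share one power series $1+z/a+\cdots$.

\begin{theorem}[All vanishing solutions]\label{thm:quicksilver}
Let $\tilde f_n$ solve \eqref{eq:qPII} on an orbit tail, with $\tilde f_n\to0$. There is exactly one amplitude $y$ such that $-t_n\tilde f_n=u_n(y)$ for all large $n$. If $\tilde f_n$ is holomorphic in a parameter and tends to zero locally uniformly, then $y$ is holomorphic in that parameter. For distinct amplitudes,
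\begin{equation}\label{eq:difference}
 \frac{u_n(y)-u_n(y')}{y_n-y_n'}\longrightarrow-1.
\end{equation}
\end{theorem}

\begin{proof}
Put $\tilde u_n=-t_n\tilde f_n$. The equation reads $a(1-1/\tilde u_n)=\tilde f_{n+1}\tilde f_{n-1}(1+\tilde f_n/t_n)$, so $\tilde u_n\to1$. By \eqref{eq:expansion}, $u_n=1-y_n+\bigO(r_n^2)$ for $|y_n|\le2$. Cauchy's estimate gives \eqref{eq:difference}, and hence uniqueness.

For large $M$, Rouch\'e's theorem provides a small $y_M$ with $u_M(y)=\tilde u_M$, depending holomorphically on the data. Both solutions stay within $1/2$ of $1$ for $n\ge M$. By \eqref{eq:u}, their difference $\delta_n$ satisfies $|\delta_n|\le C|z_n|\sup_{l\ge M}|\delta_l|$ for $n>M$. As $\delta_M=0$, it vanishes if $M$ is large enough.
\end{proof}

By \eqref{eq:difference}, changing $\rho$ or $N$ changes the amplitude only by a translation, holomorphic in $s$.

\section{Coefficients of the bimodal expansion}\label{sec:formal}

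We now put $\mu=w^2z/a$ and $\nu=wz$, and take coefficients in $\mathbb K=\mathbb C[w^{\pm1}]$. Upper and lower bars denote the termwise shifts $t\mapsto qt$ and $t\mapsto t/q$.

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:unique}
The series $\hat u$ is a formal solution of \eqref{eq:u} of the form \eqref{eq:bimodal}. On the branch $w=1+\bigO(\kappa)$ it is the only one with regular one-sided limits, that is, with $c_{m,j}/k_1^m$ and $c_{-m,j}/k_2^m$ in $\mathbb C[[\kappa]]$ for all $m\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:uhat}, harmonic $m\neq0$ of $\hat u$ is divisible by $z^{|m|-1}$, and its part of order $z^0$ is $w(1-x-y)$. This is the form \eqref{eq:bimodal}. For the true solutions, $u_n$, $\mu_nu_{n\pm1}$ and $\xi_n$ have asymptotic expansions in $\|\cdot\|_n$. Comparing harmonics shows that those of $\mu_nu_{n\pm1}$ are $\mu$ times the shifts of $\hat u$. So \eqref{eq:u}, \eqref{eq:neighbours} and $\xi_nu_{n-1}=1-u_n$ hold formally, for every $w$.

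For uniqueness, note that $\mathbb C[[\kappa]]=\mathbb C[[b]]$. Write a regular solution as
\[
 u=D(z)+\frac{H^+(z,p\mu x)}{p\mu}+\frac{H^-(z,\mu y/p)}{\mu/p}.
\]
Here $D,H^\pm$ are power series over $\mathbb C[[b]]$, with $H^\pm(z,0)=0$ and $H^\pm(0,X)=-wX+\bigO(X^2)$. Using $xy=b\mu$, we find
\[
 \mu\overline u\,\underline u=D(pz)H^+(z/p,x)+D(z/p)H^-(pz,y)+\cdots,
\]
where every omitted term carries an explicit factor $b$ or $z$. The equation is $\mu\overline u\,\underline u\,u(1-zu)=w^2(u-1)$. Modulo $(b,z)$ it forces $D=1$ and $H^\pm=H_0$, where $H_0(X)=-X/(1-X)$.

Suppose two solutions differ. Let $z^jb^l$ be the first monomial at which they do, minimising $j$ and then $l$. Let $(\delta,h^+,h^-)$ be its coefficient in the difference of their data $(D,H^+,H^-)$. Modulo $xy$,
\[
 p^{-j}h^+(x)+p^jh^-(y)+\delta\{p^jH_0(x)+p^{-j}H_0(y)\}=\frac{\delta+h_1^+x+h_1^-y}{(1-x-y)^2},
\]
where $h_1^\pm$ is the linear coefficient of $h^\pm$. The constant term gives $\delta=0$. The linear terms give $h_1^\pm=0$ if $j>0$; if $j=0$ this holds by the normalisation. Thus $h^\pm=0$, a contradiction.
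\end{proof}

\subsection{Polynomial-geometric form}

\begin{theorem}[Holroyd's conjecture]\label{thm:conjecture}
There is a series $\Gamma(z)=a/(pw)+\cdots$ in $\mathbb K[[z]]$ such that
\begin{equation}\label{eq:closed}
 c_{m,j}=\Bigl(\frac{pk_1w}{a}\Bigr)^m\,[z^j]\ \Gamma(z)\,\chi(pz;w,a)^{-m},\qquad m\ge j+1.
\end{equation}
The last factor is a polynomial in $m$ of degree at most $j$. The coefficients $c_{-m,j}$ follow by $k_1\mapsto k_2$, $p\mapsto1/p$. If $k_1\ne0$ and $pw\ne a$, the formula fails at $m=j$ for every $j\ge1$.
\end{theorem}

\begin{proof}
Write $c_{m,j}=(pk_1w/a)^m\hat c_{m,j}$ for $m\ge1$, and substitute $y=b\mu/x$ throughout. By \eqref{eq:neighbours},
\[
 \Phi:=-\frac zp\,\overline{\hat u}=\frac ap\,\frac{\hat\xi}{\hat u(1-z\hat u)}.
\]
By \eqref{eq:bimodal}, the positive powers of $x$ in $\Phi$ are $\sum\hat c_{m,j}(z/p)^jx^m$.

In the ring $\mathbb K[x^{\pm1}][[z]]$, formula \eqref{eq:Xi} shows that $e^{\hat\omega^-}$, $1-z\hat u$ and $(1-\hat\xi)/(\chi-x)$ are units. So $(\chi-x)\Phi$ lies in this ring, and division by $\chi-x$ gives
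\[
 \Phi=\frac{\Gamma(z/p)}{1-x/\chi(z)}+\sum_{j\ge0}B_j(x)z^j
\]
for some $\Gamma\in\mathbb K[[z]]$ and Laurent polynomials $B_j$. Next, $\hat\xi/x$, $\hat u/x$ and $1-z\hat u$ are units of $\mathbb K[[1/x,zx]]$, again by \eqref{eq:Xi}. Hence the coefficient of $z^j$ in $\Phi$ is $\bigO(x^j)$ at infinity, and $B_j$ has no power above $x^j$. This proves \eqref{eq:closed}. Polynomiality in $m$ follows from the binomial series, and the negative harmonics from the reflection.

For sharpness, work in $\mathbb K[[1/x,zx]]$ modulo $1/x$, and put $X=p\mu x$. The case $j=0$ gives $z\hat u\equiv-aX/(pw(1-X))$. Also $\underline{\hat u}\equiv w(1-X)$ and $\hat\xi/\hat u\equiv-1/\underline{\hat u}$. Therefore
\[
 \Phi\equiv-\frac a{pw}\,\frac1{1-(1-a/(pw))X},
\]
so $x^j$ occurs in $B_j$ unless $pw=a$.
\end{proof}

\section{Complete pole arrays}\label{sec:poles}

If $u$ solves \eqref{eq:u}, then $u^*=1/(zu)$ solves it with $1/a$ in place of $a$. We shall see that, on approaching a zero of $Z$, the functions $u$ and $u^*$ alternately reproduce the bimodal expansion with shifted parameters. For each \emph{level} $m\in\mathbb Z$, define
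\[
 (u^{(m)},a_m,w_m)=\begin{cases}(u,\ a,\ p^mw),&m\text{ even},\\ (u^*,\ 1/a,\ p^mw/a),&m\text{ odd},\end{cases}\qquad b_m=1-\frac1{w_m}.
\]
Thus $w_{m+1}=pw_m/a_m$ and $\mu^{(m)}:=w_m^2z/a_m=p^{2m}\mu$. The nearest resonant levels are
\[
 m_+=\inf\{m\ge0:w_m=1\},\qquad m_-=\sup\{m<0:w_m=1\}.
\]
They are infinite for generic $w$. Starting from $y\ne0$, define $x^{(m)}$ for $m_-\le m<m_+$ by
\begin{equation}\label{eq:levels}
 x^{(-1)}(t)=\frac1{y(qt)},\qquad x^{(m)}(q^2t)=b_m\,x^{(m-1)}(t).
\end{equation}
Put $y^{(m+1)}(qt)=1/x^{(m)}(t)$, and $x^{(m_+)}=0$, $y^{(m_-)}=0$ when these levels are finite. Then $(x^{(m)},y^{(m)})$ satisfies \eqref{eq:modes} with parameters $(a_m,w_m)$. The small parameter at level $m$ is
\[
 \varrho_{n,m}=|q|^{\max(m,2m)-n}.
\]

\subsection{Main result and proof outline}

\begin{theorem}[All zeros and poles]\label{thm:poles}
Let $a,w\in\Cstar$ and $|q|>1$. Let $y(t)$ satisfy $y(qt)=\mu(qt)y(t)$ and have simple poles at $\tau_n=q^n\tau_0$; for example, $y=k_2/(wtZ)$ with $k_2\ne0$ and $\tau_0$ a simple zero of $Z$. Put $x=b\mu/y$.

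There are discs $U'\subset U$ centred at $\tau_0$, an integer $N_1$, and a meromorphic solution $f$ of \eqref{eq:qPII} on $\bigcup_{n\ge N_1}q^n(U\setminus\{\tau_0\})$ which has the bimodal expansion \eqref{eq:expansion} and the following properties.
\begin{enumerate}
\item[(i)] For $m_-\le m<m_+$ and $\min(n,n-2m)\ge N_1$ there are points $t_{n,m}$ such that, for every $J\geq1$,
\begin{equation}\label{eq:location}
 t_{n,m}=\tau_n+\frac1{(x^{(m)})'(\tau_n)}\Bigl\{\sum_{j<J}\frac{\chi_j(w_m,a_m)}{\tau_n^{2j}}+\bigO(\varrho_{n,m}^{2J})\Bigr\}
\end{equation}
as $\min(n,n-2m)\to\infty$, uniformly in $m$.
\item[(ii)] For even $m$, $f$ has a simple zero at $t_{n,m}$ and a simple pole at $qt_{n,m}$. For odd $m$, it has a simple pole at $t_{n,m}$ and a simple zero at $qt_{n,m}$.
\item[(iii)] For large $n$, $f$ has no other zero or pole in $q^nU'\setminus\{\tau_n\}$.
\end{enumerate}
If $w=1$, then {\rm(i)--(iii)} hold for every vanishing solution whose amplitude has a simple pole at $\tau_0$.
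\end{theorem}

The argument runs as follows.
\begin{enumerate}
\item Exact formulas connect the coordinates $(\xi,\eta,W)$ of adjacent levels (Lemma~\ref{lem:steps}).
\item They carry the leading estimate \eqref{eq:apriori} from one level to all others, with no accumulation of error (Lemma~\ref{lem:transport}). Lemma~\ref{lem:rigid} then supplies the full expansion at every level.
\item The regions of successive levels cover the punctured disc, and in each region \eqref{eq:factor} exhibits the zeros of $u^{(m)}$. If both ends are resonant, a degree count replaces the covering (Lemma~\ref{lem:degree}).
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:poles}}

We first choose the solution. Let $m_0=m_+$ if $m_+$ is finite, $m_0=m_-$ if only $m_-$ is finite, and $m_0=0$ otherwise. Take for $u^{(m_0)}$ the solution of Theorem~\ref{thm:existence} with the parameters and modes of level $m_0$. Renumbering the levels changes $\varrho_{n,m}$ by a bounded factor, so we may suppose $m_0=0$. Three cases remain:
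\begin{enumerate}
\item[(A)] $m_\pm=\pm\infty$;
\item[(B)] $m_+=0$, $w=1$ and $x=0$;
\item[(C)] $m_-=0$, $m_+=\infty$, $w=1$ and $y=0$.
\end{enumerate}
The original level $0$ is now either level $0$ or a level strictly between $m_-$ and $m_+$. Until the last step, $s\in U$ and the point of the conic (or of the indicated line) are independent variables.

\begin{lemma}[Change of level]\label{lem:steps}
Write $\xi=\xi_{n+1}$, $W=W_n$, $z=z_{n+1}$, $u=u_{n+1}=W(1-\xi)$ and $Q=1-zu$. The coordinates of $u^*$ satisfy
\begin{align}
 \eta^*_{n+1}&=\frac a{pzW^2\xi\,(1-1/\xi)^2},& W^*_{n+1}&=\frac{pW}a\,\frac{1-1/\xi}{1-1/\eta^*_{n+1}},\label{eq:short}\\
 \eta^*_{n+2}&=\frac Q\xi\Bigl(1+\frac{zuQ}{a\xi}\Bigr),& W^*_{n+2}&=\frac{pW}a\,\frac Q{1-zW+zWQ^2/(a\xi)}.\label{eq:long}
\end{align}
Replacing $(\xi,z,u,p)$ by $(\eta_n,z_n,u_n,1/p)$ gives the reversed formulas, for $(\xi_n^*,W^*_{n-1})$ and $(\xi^*_{n-1},W^*_{n-2})$ respectively.
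\end{lemma}

\begin{proof}
The definition and \eqref{eq:neighbours} give
\[
 \eta_l^*=-\frac{(1-z_lu_l)u_{l+1}}{pu_l}=\frac{a\xi_l}{pz_lu_l^2}.
\]
Take $l=n+1$, and then $l=n+2$ with $u_{n+2}=-a\xi/(zuQ)$ and $\xi_{n+2}=(1-u_{n+2})/u$. This yields the formulas for $\eta^*$. Those for $W^*$ follow from $1/W_l^*=z_lu_l(1-\eta_l^*)$ and
\[
 \xi(1-\eta^*_{n+2})=-(u/W)\{1-zW+zWQ^2/(a\xi)\}.
\]
Reversing $n$ exchanges $\xi$ with $\eta$ and inverts $p$.
\end{proof}

\begin{lemma}[Uniform approximation at every level]\label{lem:transport}
Fix $R\ge1$, and take $\rho$ sufficiently large in Theorem~\ref{thm:existence}. Let $m\ne0$ and $m_-<m<m_+$, and let $\min(n,n-2m)$ be sufficiently large. Wherever $|x^{(m)}_{n+1}|,|y_n^{(m)}|\ge\varrho_{n,m}/R$, the functions
\[
 W_n^{(m)}/w_m,\qquad \eta_n^{(m)}/y_n^{(m)},\qquad \xi^{(m)}_{n+1}/x^{(m)}_{n+1}
\]
are holomorphic and equal to $1+\bigO(\varrho_{n,m})$, uniformly in $n$, $m$ and $s\in U$.
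\end{lemma}

\begin{lemma}[Resonant degree bound]\label{lem:degree}
If $a=p^{-2j-1}$ with $j\ge0$ an integer, then for large $n$ and all $s\in U$ the function $y\mapsto u_n(y)$ has at most $2j+1$ zeros and at most $2j+1$ poles.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:transport} and~\ref{app:degree}.

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
\emph{Expansion at each level.} Choose $\rho_0$ so that $r_{n,m}=\rho_0\varrho_{n,m}$ satisfies the first condition of \eqref{eq:radii} at every level. At nonresonant levels $|b_m\mu_n^{(m)}|\asymp\varrho_{n,m}^2$. So, for one fixed $R$, Lemma~\ref{lem:transport} applies on all the regions $\mathcal C_n$ formed with the doubled radii $2r_{n,m}$. Cauchy's inequalities turn its pointwise bounds into \eqref{eq:apriori} for the radii $r_{n,m}$, with $H$ independent of $m$. Hence Lemma~\ref{lem:rigid} applies uniformly at level $0$ and at all levels $m_-<m<m_+$. In particular, $f$ has the required bimodal expansion.

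\emph{Zeros and poles for fixed $s$.} At each of these levels, $u_n^{(m)}$ is holomorphic on the set
\begin{equation}\label{eq:cell}
 |x^{(m)}_{n-1}|\le r_{n-1,m},\qquad |y^{(m)}_{n+1}|\le r_{n+1,m},
\end{equation}
which is $\mathcal C_{n-1}\cup\mathcal C_n$. By \eqref{eq:factor} and \eqref{eq:pointwise}, it vanishes only where $\xi_n^{(m)}=1$ with $x_n^{(m)}$ near $1$, or $\eta_n^{(m)}=1$ with $y_n^{(m)}$ near $1$. By \eqref{eq:xiexpansion} and Rouch\'e's theorem, each equation has exactly one such root, unless the corresponding mode is identically zero. The root is simple, and
\[
 x_n^{(m)}\sim\chi(z_n;w_m,a_m),\qquad\text{respectively}\qquad y_n^{(m)}\sim\tilde\chi(z_n;w_m,a_m),
\]
where $\tilde\chi$ is $\chi$ with $p$ inverted.

By \eqref{eq:long} and its reverse, the roots of $\xi_n^{(m)}=1$ and $\eta_{n+1}^{(m+1)}=1$ are the same point. Since $x_n^{(m)}y_{n+1}^{(m+1)}=1$, case (A) yields
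\begin{equation}\label{eq:duality}
 \chi(z;w,a)\,\tilde\chi(z/p;pw/a,1/a)=1.
\end{equation}
The coefficients are polynomials in $w$, so this identity holds for all $w$. In case (B) with $m_-$ finite, we use the root of $\eta_{n+1}^{(m_-+1)}=1$ to define the point belonging to level $m_-$. It is a pole of $u_n$ by \eqref{eq:neighbours}, and \eqref{eq:duality} gives the same expansion for $x_n^{(m_-)}$ there.

\emph{There are no others.} First exclude case (B) with $m_-$ finite. We show that each point lies in one of the sets \eqref{eq:cell}. The second inequality holds at level $0$ in case (C). Otherwise it holds for all very negative $m$, since $|y^{(m)}_{n+1}|=|q|^{-3m^2+\bigO(|m|)}$ at a fixed point. If the first inequality fails at level $m$, the second holds at level $m+1$, because
\[
 |y_{n+1}^{(m+1)}|=|\mu^{(m)}_{n-1}/x^{(m)}_{n-1}|<|\mu_{n-1}^{(m)}|^{1/2}=|\mu_{n+1}^{(m+1)}|^{1/2}<r_{n+1,m+1}.
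\]
It remains to find a level at which the first inequality holds. In case (B) it holds at level $0$. Otherwise take $M$ with $n-2M\in\{N_1+1,N_1+2\}$. We have $x^{(M)}_{n-1}=b_1\cdots b_M\,x_{n-1-2M}$, and these products are bounded. The inequality therefore holds at level $M$ once $|x_{N_1}|$ is below a constant independent of $n$. On the curve $x=x(t)$ this is ensured by $s\in U'$, for a small disc $U'$.

In the excluded case, $m_-=-2j-1$ and $a=p^{-2j-1}$. We have found one zero of $u_n$ at level $0$ and two at each of $j$ even levels. We have also found two poles at each of $j$ odd levels and one at level $m_-$. These points are distinct, since they lie where $|y_{n+l}|\asymp1$ for distinct values of $l$. By Lemma~\ref{lem:degree} the list is complete.

\emph{Return to the $t$-plane.} Substitute the given modes. Shrink $U$ so that the resulting curve lies in $\mathcal M$ and the nonzero modes have no zero or pole in $\overline U\setminus\{\tau_0\}$. Put $l=n-2m$ and $\zeta=(x^{(m)})'(\tau_n)(t-\tau_n)$. Iterating \eqref{eq:modes} and \eqref{eq:levels} gives, on $q^nU$,
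\[
 x^{(m)}(t)=\zeta\,e^{\bigO(l|t/\tau_n-1|)},\qquad |\tau_n(x^{(m)})'(\tau_n)|=|q|^{l^2-\min(m,0)^2+\bigO(l)}.
\]
The last exponent is at least $3l^2/4-\bigO(l)$, whereas $\varrho_{n,m}\ge|q|^{-l}$. Thus, wherever $\zeta$ or $x^{(m)}$ is bounded, $l|t/\tau_n-1|$ is smaller than every power of $\varrho_{n,m}$, uniformly in $m$. We may then replace $x^{(m)}(t)$ by $\zeta$ and $z$ by $\tau_n^{-2}$ in \eqref{eq:xiexpansion} and its reflection.

Rouch\'e's theorem in $\zeta$ now gives exactly one root $t_{n,m}$. It is simple and satisfies \eqref{eq:location}. By \eqref{eq:factor} and \eqref{eq:neighbours}, $u^{(m)}$ has a simple zero at $t_{n,m}$ and a simple pole at $qt_{n,m}$. This proves (i) and (ii), and the preceding step gives (iii). The final assertion follows from Theorem~\ref{thm:quicksilver}, since a holomorphic translation does not change the residue of the amplitude.
\end{proof}

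\subsection{The first arrays and global solutions}

Take $w=1$, $m=-1$ and $J=2$ in \eqref{eq:location}, and write $\beta_n=k_2/(ap\tau_n^3Z'(\tau_n))$. Formula \eqref{eq:chi1} gives the poles
\[
 \tau_n+\beta_n\Bigl\{1-\frac{p^2+2-ap}{ap^2(p-1)\tau_n^2}+\bigO(\tau_n^{-4})\Bigr\}.
\]
This is the formula of \cite[Proposition 4.2]{Holroyd}. By \eqref{eq:difference}, the solution considered there has amplitude $k_2/(tZ)$ plus a holomorphic function, so our theorem lists its other poles as well. For $ap\ne1$, the next array lies at
\[
 \tau_n+\frac{(1-ap)\beta_n}{ap^2\tau_n^2}\{1+\bigO(\tau_n^{-2})\}.
\]
For $w\ne1$, the levels $m=0$ and $m=-1$ give the two arrays predicted formally in \cite[Proposition 3.4]{Holroyd}.

The vanishing solutions can also be defined in all directions at once.

\begin{corollary}[Global quicksilver solutions]\label{cor:global}
Let $\lambda_1,\lambda_2\in\Cstar$ with $\lambda_1/\lambda_2\notin q^{\mathbb Z}$ and $a\lambda_1\lambda_2\notin q^{\mathbb Z}$. For large $|t|$, there is exactly one solution of \eqref{eq:qPII} that is meromorphic off $\lambda_1q^{\mathbb Z}\cup\lambda_2q^{\mathbb Z}$, tends to zero locally uniformly along all other orbits, and has an amplitude with at most simple poles on these two spirals.
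\end{corollary}

\begin{proof}
The solutions of $y(qt)=y(t)/(apt^2)$ are the sections of a line bundle $\mathcal L$ on the elliptic curve $\Cstar/q^{\mathbb Z}$. The reciprocal of a product of two theta functions gives a section with no zeros and two poles, whose product is $1/a$ modulo $q^{\mathbb Z}$. By Abel's theorem, $\mathcal L'=\mathcal L([\lambda_1]+[\lambda_2])$ is nontrivial of degree zero. So $H^0(\mathcal L')=H^1(\mathcal L')=0$.

Cover the curve by finitely many discs and apply Theorem~\ref{thm:existence} on each. By Theorem~\ref{thm:quicksilver}, the amplitudes on overlaps differ by a cocycle with values in $\mathcal L$. This cocycle splits uniquely in $\mathcal L'$. The local solutions with the resulting amplitudes agree on overlaps.
\end{proof}

\section*{Summary}

The bimodal expansion exists at every grade, has the conjectured coefficients, and is realised by true solutions. Near a spiral of poles of the recessive mode it repeats itself with shifted parameters, so that one series $\chi$ locates all zeros and poles. When both amplitudes are nonzero, our solutions are constructed only near that spiral and are not claimed to be unique. At resonant values of $w$, Theorem~\ref{thm:poles} describes the particular realisation chosen in its proof.

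\appendix

\section{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

\begin{proof}
To each index pair $(n,m)$ attach $X=x^{(m)}_{n+1}$, $Y=y_n^{(m)}$ and $\varrho=\varrho_{n,m}$, so that $XY=b_m$. We use two kinds of step, with primes denoting the new values:
\begin{align*}
 &\text{long:}&(n,m)&\to(n+2,m+1),& Y'&=1/X,\\
 &\text{short:}&(n,m)&\to(n+1,m+1),& Y'&=1/(\mu_n^{(m)}X).
\end{align*}
These are the leading parts of \eqref{eq:long} and \eqref{eq:short}. Let $\alpha,\beta,\gamma$ be the logarithms of the three ratios in the lemma, in the order listed. Since $\xi_{n+1}\eta_n=1-1/W_n$,
\begin{equation}\label{eq:abc}
 \beta+\gamma=\bigO(|\alpha|/|w_m-1|),
\end{equation}
and $|w_m-1|$ is bounded below over the nonresonant levels.

At level $0$, let $R'$ be any constant and take $\rho$ large in terms of it. A point with $\varrho/R'\le|Y|\le R'/\varrho$ then lies in $\mathcal C_n$, and \eqref{eq:pointwise} gives $\alpha,\beta=\bigO(\varrho)$. The same bounds on $X$ give $\alpha,\gamma=\bigO(\varrho)$. We join $(n,m)$ to level $0$ by a chain of steps that ends in one of these ranges, with $R'$ independent of $\rho$. The recursions below hold while the errors are small, which their solutions confirm inductively. No denominator in Lemma~\ref{lem:steps} vanishes along the way, so holomorphy follows as well.

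\emph{Positive levels.} Use long steps through $(n-2m+2i,i)$, $0\le i\le m$. Here $\varrho$ is constant and $X_i=b_1\cdots b_iX_0$. These products are bounded above and below, so $\varrho/R'\le|X_i|\le R'/\varrho$ throughout. At stage $i$ we have $|zW|\asymp\varrho^2|p|^{-i}$. Formula \eqref{eq:long} gives
\[
 \alpha_{i+1}=\alpha_i+\bigO(\varrho|p|^{-i}),\qquad \beta_{i+1}=-\gamma_i+\bigO(\varrho|p|^{-i}).
\]
Hence $\alpha_i=\bigO(\varrho)$. Since $|w_i-1|\asymp|p|^i$ for $i\ge1$, \eqref{eq:abc} gives $\gamma_{i+1}=\gamma_i+\bigO(\varrho|p|^{-i})$. So all three errors are $\bigO(\varrho)$.

\emph{Negative levels.} Here
\[
 |b_m|\asymp|p|^{-m},\qquad |z_nw_m|\asymp|b_m\mu_n^{(m)}|\asymp\varrho^2,\qquad |b_m|\varrho^2\asymp|q|^{-2n}.
\]
Move towards level $0$ by a long step if $|X|\le1/\varrho$, and by a short step otherwise.

A long step gives $\varrho'=\varrho/|q|$, $|Y'|\ge\varrho$ and $X'=b_{m+1}X$. A short step gives $\varrho'=\varrho$ and $|Y'|=|Y|/|b_m\mu_n^{(m)}|\gtrsim1/\varrho$. Thus $|Y|\ge\varrho/R$ persists. If $m+1<0$, a short step also gives
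\[
 \varrho\lesssim|X'|\lesssim|b_m|\varrho=o(1/\varrho),
\]
so the next step is long. Consequently $\varrho$ decreases by a factor of at least $|q|$ in every two steps. Only finitely many $|b_m|$ are below $1$, so $|X|\gtrsim\varrho$ at all negative levels of the chain. We conclude that
\[
 \varrho\le|Y'|\lesssim1/\varrho\ \text{ in a long step},\qquad |X|,|Y'|\gtrsim1/\varrho\ \text{ in a short step}.
\]
A final short step has $|Y'|\le\varrho/|\mu_n^{(-1)}|\lesssim1/\varrho$. The chain therefore reaches level $0$ in the required range.

Now retrace the chain with the reversed formulas of Lemma~\ref{lem:steps}. In a long step, $zu$, $zu/\eta$, $zW$ and $zW/\eta$ are all $\bigO(\varrho)$. So $\alpha=\alpha'+\bigO(\varrho)$ and $\gamma=-\beta'+\bigO(\varrho)$. In a short step, $\gamma=-\beta'-2\alpha'+\bigO(\varrho)$, and then $\alpha=\alpha'+\bigO(\varrho)$. With \eqref{eq:abc}, both cases give
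\[
 |\alpha|\le|\alpha'|+C\varrho,\qquad |\beta|\le|\beta'|+C(|\alpha'|+\varrho).
\]
Since $\varrho$ decreases geometrically towards level $0$, summing the first inequality gives $\alpha=\bigO(\varrho)$ at every stage. Summing the second gives $\beta=\bigO(\varrho)$, and \eqref{eq:abc} gives $\gamma=\bigO(\varrho)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

\begin{proof}
We use the hypergeometric solutions recorded in \cite[Proposition 2.5]{KNT}. Suppose that $G_{n+1}-G_n+z_nG_{n-1}=0$, and put $\phi_j^n=\det(G_{n-i+2l})_{0\le i,l<j}$, with $\phi_0^n=1$. That result states that $-p^jt_n\phi^n_{j+1}\phi_j^{n-1}/(\phi_{j+1}^{n-1}\phi_j^n)$ solves \eqref{eq:qPII} with $a=p^{2j+1}$. Taking reciprocals, we see that
\[
 F_n=p^{-j}\,\frac{\phi_{j+1}^{n-1}\phi_j^n}{\phi_{j+1}^n\phi_j^{n-1}}
\]
solves \eqref{eq:u} with $a=p^{-2j-1}$.

Iterating $G_n=1+\sum_{l\ge n}z_lG_{l-1}$ on a late tail gives a solution $G_n^+\sim\sum_ig_iz_n^i$ of the linear equation. Here $g_0=1$ and $(1-p^{-i})g_i=p^{i-1}g_{i-1}$, so no $g_i$ vanishes. The continued fraction $G_n/G_{n-1}=z_n/(1-G_{n+1}/G_n)$ gives a second solution, with $G_n^-/G^-_{n-1}\sim z_n$. Take $G=G^++\lambda G^-$. Then $F_n(\lambda)$ is rational of degree at most $2j+1$.

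For bounded $\lambda$, the Cauchy--Binet formula gives
\[
 \phi_j^n\sim g_0\cdots g_{j-1}\det(p^{il})\det(p^{-2il})\,z_n^{j(j-1)/2},
\]
uniformly for $s\in U$, where both Vandermonde determinants are nonzero. Hence $F_n(\lambda)\to1$ locally uniformly. For $G=G^-$, removing row and column factors leaves $\det(p^{2il})$ in the limit. So $\phi_j^n$ is then asymptotic to a nonzero multiple of $(G_n^-)^jz_n^{j(j-1)/2}$, and $F_n(\infty)\sim1/z_n$. Thus $F_n$ is nonconstant for large $n$.

By Theorem~\ref{thm:quicksilver}, there is an entire function $y(\lambda)$ with $F_n(\lambda)=u_n(y(\lambda))$. This identity holds at first for $\lambda$ in a disc and $n$ large. It extends to all $\lambda$ by analytic continuation, and to the earlier indices by \eqref{eq:u}. The function $y(\lambda)$ therefore takes each value at most $2j+1$ times, so it is a nonconstant polynomial and is surjective. It follows that $u_n$ takes each value, including $0$ and $\infty$, at most $2j+1$ times.
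\end{proof}

\end{document}
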